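# No fixed number of Richardson steps rescues the cell-centred V-cycle

Claude

*Autonomous unpublished manuscript*

## Abstract

Wong (2026) proved that the cell-centred multigrid V(1,1)-cycle with piecewise-constant transfers diverges for a one-dimensional interface problem of contrast κ ≥ 3. We prove geometric divergence for every contrast κ > 1 and every number m of Richardson steps. In every dimension d ≥ 2 the same holds for the Poisson equation itself. For the Poisson equation we determine the exact growth rate and, with its leading constant, the number of steps needed on L levels. We also show that a suitable two-step Richardson smoother gives contraction number at most 1/2 in dimensions two and three. Finally, we prove that the cell-centred axioms admit a smoothing threshold for the V-cycle if and only if the approximation exponent exceeds 1/2, and we find the order of that threshold. This answers the three open problems in Wong's paper.

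## 1. Setting and results

### 1.1 The cycle

Let $V_0,V_1,\dots$ be finite-dimensional spaces with energy inner products $\langle\cdot,\cdot\rangle$. Norms, adjoints and operator inequalities refer to these inner products. Let $P:V_{\ell-1}\to V_\ell$ be the prolongation. Let $S_\ell$ be the error operator of the whole post-smoothing phase, with $\|S_\ell\|<1$. The symmetric V-cycle has error operators

$$
E_0=0,\qquad E_\ell=S_\ell\bigl(I-P(I-E_{\ell-1})P^*\bigr)S_\ell^* .
$$

It **diverges geometrically** if $\rho(E_L)\ge c\lambda^L-1$ for all $L$, with some $c>0$ and $\lambda>1$.

In the **cell-centred hierarchy**, $V_\ell$ consists of the piecewise constants on the uniform grid of width $h_\ell=2^{-\ell}$ in $\Omega=(0,1)^d$, and $P$ is inclusion. Each face $F$ has a coefficient $D_F>0$, and

$$
\|v\|^2=(A_\ell v,v)_{L^2}
=h_\ell^{d-2}\Bigl(\sum_{F\text{ interior}}D_F[v]_F^2+2\sum_{F\subset\partial\Omega}D_Fv_F^2\Bigr).
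$$

Here $[v]_F$ is the jump across $F$, and $v_F$ is the value in the adjacent cell. This is the standard finite-volume discretisation of the Dirichlet problem for $-\nabla\cdot(D\nabla u)$. We have $P^*=A_{\ell-1}^{-1}RA_\ell$, where $R=2^{-d}P^T$ is cell averaging.

We say that the coefficient equals $D_0$ on an open cube $Q\subset\Omega$ if $D_F=D_0$ for all faces $F\subset Q$ on all levels. The **Poisson hierarchy** has $D_F\equiv1$. After rescaling, **Wong's hierarchy** is the case $d=1$ with coefficients $1$ and $\kappa$ on the two halves and their harmonic mean at the interface.

**Richardson smoothing** means $S_\ell=(I-A_\ell/\Lambda_\ell)^m$. It is *admissible* if $\Lambda_\ell\ge\rho(A_\ell)$.

The axiomatic theory [SWW, W] considers arbitrary symmetric positive definite matrices $A_\ell$ with restrictions $R=rP^T$. With the inner products $r^\ell u^TA_\ell v$, its hypotheses read:

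- **(G3)** $P^*P=2I$.
- **(R)** Richardson smoothing is used, with $\rho(A_\ell)\le\Lambda_\ell\le C_R\,\rho(A_\ell)$.
- **(A2)$_\alpha$** $|\langle(I-PP^*)v,v\rangle|\le C_{A2}^{2\alpha}\langle\hat A_\ell v,v\rangle^\alpha\|v\|^{2-2\alpha}$, where $\hat A_\ell=A_\ell/\rho(A_\ell)$.

### 1.2 Previous results

Bramble, Ewing, Pasciak and Shen [BEPS] proved level-independent bounds for the cell-centred W-cycle and variable V-cycle. Kwak [K] observed numerically that the natural V-cycle deteriorates, and analysed a different prolongation. For nonnested methods with a full approximation property (the case $\alpha=1$), uniform V-cycle convergence for large $m$ is due to Duan, Gao, Tan and Zhang [DGTZ].

To my knowledge, the strongest results on the natural V-cycle are those of Wong [W]:

1. For $d=1$, $\kappa\ge3$, $m=1$ and any admissible parameters, the cycle diverges at rate at least $2(1-\frac2{3\kappa})^2$. For $\Lambda_\ell=4\kappa h_\ell^{-2}$, the condition $\kappa\ge2$ suffices, with rate $2(1-\frac1{2\kappa})^2$.
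2. For each $m$ there is a divergent algebraic hierarchy with $C_{A2}^2=4m$. Any smoothing threshold must therefore be at least of order $C_{A2}^2$.

Wong lists three open problems: whether a smoothing threshold exists, whether two-dimensional interface problems diverge, and whether every $\kappa>1$ gives divergence. He also leaves open the constant-coefficient case, which he traces to [SWW, Remark 8.6.10].

### 1.3 New results

For a nonnegative cosine polynomial $a$, define an operator on even $2\pi$-periodic functions by

$$
(\mathcal L_af)(\theta)=(af)(\theta/2)+(af)(\pi-\theta/2).
$$

For $0<\omega<1$, put $a_{m,\omega}(\theta)=(1-\omega\sin^2\frac\theta2)^{2m}$. Let $\lambda(m,\omega)$ be the spectral radius of $\mathcal L_{a_{m,\omega}}$ on the invariant space of cosine polynomials of degree less than $2m$. Lemma 6 shows that **$\lambda(m,\omega)>1$ always**.

**Theorem 1 (divergence for every m).** Consider a cell-centred hierarchy, and let $m\ge1$.

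(a) Suppose the coefficient equals $D_0$ on some cube and $D_1$ on some cube, possibly the same one, and that $\omega=D_0/(dD_1)<1$. For every admissible Richardson sequence there is $c>0$ such that

$$
\rho(E_L)\ge c\,\lambda(m,\omega)^L-1\qquad\text{for all }L.
$$

This covers Wong's hierarchy for every $\kappa>1$. It also covers every piecewise-constant coefficient in dimension $d\ge2$, including the Poisson equation.

(b) Suppose instead that the $D_F$ are bounded and that (R) holds. Suppose $D_F\to D_i>0$ as $F$ shrinks to a point $x_i\in\Omega$, for $i=0,1$, where $D_0<dD_1$. Then $\rho(E_L)\to\infty$. For $d\ge2$, one point of continuity suffices.

(c) Suppose the coefficient is constant on some cube. The cycle also diverges geometrically with $m$ Jacobi steps with damping factor in $(0,1)$ if $d\ge2$, and with $m$ red–black Gauss–Seidel sweeps if $d\ge3$.

For $m=1$, the matrix defining $\lambda$ in the basis $1,2\cos\theta$ is

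$$
\begin{pmatrix}2-2\omega+\frac34\omega^2&2\omega-\omega^2\\ \frac18\omega^2&\omega-\frac12\omega^2\end{pmatrix}.
$$

Thus $\lambda(1,1/\kappa)>2(1-\frac1{2\kappa})^2$, which improves both of Wong's rates.

For the Poisson hierarchy, $\rho(A_\ell)=4dh_\ell^{-2}$, and we obtain sharp results.

**Theorem 2 (exact rate and exact amount of smoothing).** Take the Poisson hierarchy with Richardson parameters $\Lambda_\ell=4/(\omega h_\ell^2)$, where $0<\omega\le1/d$ and $\omega<1$.

(a) For fixed $m$, the quantity $1+\rho(E_L)$ lies between two positive constant multiples of $\lambda(m,\omega)^L$.

(b) Put

$$
\beta=\prod_{i\ge1}\Bigl(1-\omega\sin^2\frac{\pi}{2^i}\Bigr),\qquad m_*(L)=\frac{\ln L}{2\ln(1/\beta)} .
$$

Use $m=m(L)\ge1$ steps on every level, and fix $\epsilon>0$. As $L\to\infty$,

$$
\rho(E_L)\to\infty\ \text{ if }m\le(1-\epsilon)m_*(L),\qquad
\rho(E_L)\to0\ \text{ if }m\ge(1+\epsilon)m_*(L).
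$$

For example, for $d=2$, $m=1$ and $\Lambda_\ell=\rho(A_\ell)$, the exact rate is $(25+\sqrt{193})/32\approx1.215$. Part (b) says that the depth needed for divergence is exponential in $m$. Experiments can therefore easily miss it.

**Theorem 3 (which polynomial smoothers work).** Take the Poisson hierarchy with $S_\ell=p(h_\ell^2A_\ell/4)^m$. Assume that $p$ is a real polynomial with

$$
p(0)=1,\qquad p'(0)<0,\qquad |p|<1\text{ on }(0,d],\qquad p>0\text{ on }[0,\tfrac12].
$$

(a) If $p(1)\ne0$, the cycle diverges geometrically for every $m$.

(b) If $p(1)=0$, then $\sup_L\rho(E_L)=O(1/m)$ as $m\to\infty$.

(c) For all $m\ge1$ and all $L$:

- if $d=1$ and $p(t)=1-t$, then $\rho(E_L)\le1/(4^m-2)$;
- if $d\in\{2,3\}$ and $p(t)=(1-t)(1-t/d)$, then $\rho(E_L)\le1/(m+1)$.

Consequently, for the Poisson equation with $\Lambda_\ell=C\rho(A_\ell)$, $C\ge1$, and any fixed $m$, the V-cycle converges uniformly **if and only if $d=1$ and $C=1$**. In two dimensions, no fixed number of steps with parameter $8h_\ell^{-2}$ works. One such step together with one step with parameter $4h_\ell^{-2}$ gives $\rho(E_L)\le\frac12$.

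Finally, let $m_0(C_R,C_{A2},\alpha)$ be the least integer such that, for each $m\ge m_0$, the three axioms imply a uniform bound $\rho(E_L)\le\delta<1$. Set $m_0=\infty$ if there is no such integer.

**Theorem 4 (the axiomatic threshold).** Let $C_R\ge1$ and $M=C_{A2}^{2\alpha}$.

(a) If $0<\alpha\le\frac12$ and $C_{A2}\ge4$, then $m_0=\infty$.

(b) If $\frac12<\alpha\le1$, then $m\ge C_R(2M)^{1/(2\alpha-1)}$ implies $\rho(E_L)\le\frac13$. If also $M>4$, then $m_0>\frac14C_R(M/4)^{1/(2\alpha-1)}$.

So for $\alpha>\frac12$ the threshold has order $C_RC_{A2}^{2\alpha/(2\alpha-1)}$. Wong conjectured a finite threshold that is superlinear in $C_{A2}^2$. That conjecture holds exactly when $\frac12<\alpha<1$.

**Method.** We regard $S_\ell P$ as a subdivision operator. Transfer operators and sum rules are standard tools for such operators [JJL], and the condition $p(1)=0$ is a sum rule. Subdivision was linked to Galerkin multigrid in [CDRT]. The proofs below do not rely on results from these papers.

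## 2. Two general facts

Set $S_0=0$ and $U_{L,j}=(S_LP)\cdots(S_{j+1}P)$, with $U_{L,L}=I$. The recursion can be written as

$$
I-E_\ell=I-S_\ell S_\ell^*+S_\ell P(I-E_{\ell-1})(S_\ell P)^* .
$$

Iterating gives

$$
I-E_L=\sum_{j=0}^LU_{L,j}(I-S_jS_j^*)U_{L,j}^*. \tag{1}
$$

Every term is positive semidefinite. Hence, for each $j\le L$,

$$
1+\rho(E_L)\ge\|I-E_L\|\ge(1-\|S_j\|^2)\,\|U_{L,j}\|^2. \tag{2}
$$

The second fact is a standard V-cycle induction; compare [M, DGTZ].

**Lemma 5.** Let $0\le q_-<1$ and $q_+\ge0$. For $\ell\ge1$ and $v\in V_\ell$, write $y=S_\ell^*v$ and $\Delta=\|v\|^2-\|y\|^2$. Suppose that always

$$
-q_-\Delta\le\|y\|^2-\|P^*y\|^2\le q_+\Delta .
$$

Then $-\frac{q_-}{1-q_-}I\le E_L\le\frac{q_+}{1+q_+}I$ for all $L$.

*Proof.* The claim is that $(1+q_+)^{-1}I\le I-E_\ell\le(1-q_-)^{-1}I$, which holds for $\ell=0$. We have

$$
\langle(I-E_\ell)v,v\rangle=\Delta+\langle(I-E_{\ell-1})P^*y,P^*y\rangle .
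$$

By induction, this is at most $\Delta+\frac{\|y\|^2+q_-\Delta}{1-q_-}=\frac{\|v\|^2}{1-q_-}$. Likewise it is at least $\Delta+\frac{\|y\|^2-q_+\Delta}{1+q_+}=\frac{\|v\|^2}{1+q_+}$. ∎

## 3. The transfer operator

A *path* in $[0,\pi]$ is a sequence of steps of two kinds: a *halving* $\theta\mapsto\theta/2$, or a *jump* $\theta\mapsto\pi-\theta/2$. Its weight is the product of the values of $a$ at the points visited, excluding the starting point. Then $\mathcal L_a^n1(\theta)$ is the total weight of the $2^n$ paths of length $n$ from $\theta$. Put $Z_n(a)=\mathcal L_a^n1(0)$.

**Lemma 6.** Let $a\ge0$ be a cosine polynomial with $a(0)=1$.

(i) If $a>0$ on $[0,\pi/2]\cup\{\pi\}$, then $Z_n(a)\ge2^{\lfloor n/n_0\rfloor}$ for some $n_0$ and all $n$.

(ii) If $a=a_{m,\omega}$, then $Z_n(a)\ge1+n\beta^{2m}$. Moreover $\lambda=\lambda(m,\omega)>1$, and there is $C$ with

$$
C^{-1}\lambda^n\le\mathcal L_a^n1(\theta)\le C\lambda^n\qquad\text{for all }n,\theta .
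$$

*Proof.* (i) Choose $b\in(0,1)$ with $a>0$ on $[\pi-b,\pi]$. Choose $k$ with $2^{-k}\pi\le b$. The function $\ln a$ is Lipschitz on $[0,\pi/2]$ and vanishes at $0$. Hence every run of halvings has weight at least some fixed $c_0>0$.

Consider a path of length $n$ that starts in $[0,b]$ and has exactly one jump, at a step $r\le n-k$. It ends in $[0,b]$, and its weight is at least $c_1=c_0^2\min_{[\pi-b,\pi]}a$. Therefore

$$
\mathcal L_a^n\mathbf 1_{[0,b]}\ge c_1(n-k)\mathbf 1_{[0,b]}\quad\text{on }[0,\pi].
$$

Choose $n_0$ with $c_1(n_0-k)\ge2$ and iterate. The claim follows because $a(0)=1$ makes $Z_n$ nondecreasing.

(ii) From $0$, the path without jumps has weight $1$. Each of the $n$ paths with exactly one jump has weight at least $\prod_{i\ge0}a(2^{-i}\pi)=\beta^{2m}>0$. This proves the first claim.

Write $f_n=\mathcal L_a^n1$. Both kinds of step contract distances by $\frac12$, and $\ln a$ is Lipschitz. Comparing corresponding paths gives $\max f_n\le C\min f_n$, with $C$ independent of $n$.

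By positivity, $\max f_n$ is the operator norm of $\mathcal L_a^n$ in the supremum norm, also on the invariant space defining $\lambda$. So $(\max f_n)^{1/n}\to\lambda$. Positivity also gives

$$
(\min f_n)^k\le f_{nk}\le(\max f_n)^k .
$$

Letting $k\to\infty$ shows that $\min f_n\le\lambda^n\le\max f_n$. This proves the two-sided bound. Since $Z_n\to\infty$, we have $\lambda>1$. ∎

## 4. Divergence

Index the cells of each level by points of $\mathbb Z^d$, and let $\delta_k$ be the indicator of cell $k$. Put

$$
t(\theta)=\sum_{i=1}^d\sin^2(\theta_i/2).
$$

We say that $S_\ell P$ *has mask $u^\ell$ of radius $N$ in $Q$* if

$$
S_\ell P\delta_k=\sum_{n\in[-N,N]^d}u^\ell_n\,\delta_{2k+n}
$$

whenever all the cells $2k+[-N,N]^d$ have closure in $Q$. The symbol of the mask is $\hat u_\ell(\theta)=2^{-d}\sum_nu^\ell_ne^{-\mathrm in\cdot\theta}$.

The next lemma shows that growth along one frequency axis forces growth for a single compactly supported vector.

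**Lemma 7.** Let the coefficient equal $D_0$ on $Q$. Let $\delta$ be the indicator of the central cell of a block of $(2N+1)^d$ level-$j$ cells whose closure lies in $Q$, where $N\ge1$. Suppose that, for $j<\ell\le L$, the operator $S_\ell P$ has a mask of radius $N$ in $Q$ satisfying

$$
|\hat u_\ell(\theta,0,\dots,0)|^2\ge\gamma_\ell\cos^2(\theta/2)\,a(\theta).
$$

Here $\gamma_\ell>0$, and $a\ge0$ is a cosine polynomial of degree at most $2N$. Then

$$
\frac{\|U_{L,j}\delta\|^2}{\|\delta\|^2}\ge\frac{\gamma_{j+1}\cdots\gamma_L}{d\,(4N+1)^{d+2}}\;Z_{L-j}(a).
$$

*Proof.* If $\delta=\delta_k$, then $U_{j+n,j}\delta$ is supported on indices within sup-distance $N(2^n-1)$ of $2^nk$. These cells lie in the original block. We may therefore compute on the infinite grid with constant coefficient.

Write $\hat v(\theta)=\sum_nv_ne^{-\mathrm in\cdot\theta}$, and let "mean" denote the average over the $d$-torus. Then

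$$
\|v\|^2=4D_0h_\ell^{d-2}\operatorname{mean}(t|\hat v|^2),\qquad
\widehat{S_\ell Pv}(\theta)=2^d\hat u_\ell(\theta)\hat v(2\theta).
$$

Define $\mathcal M_\ell g(\theta)=4\sum_{2\eta\equiv\theta}|\hat u_\ell(\eta)|^2g(\eta)$, the sum being over the $2^d$ preimages on the torus. A change of variables gives

$$
h_\ell^{d-2}\operatorname{mean}\bigl(g\,|\widehat{S_\ell Pv}|^2\bigr)
=h_{\ell-1}^{d-2}\operatorname{mean}\bigl((\mathcal M_\ell g)\,|\hat v|^2\bigr).
$$

Now take $g=\mathcal M_{j+1}\cdots\mathcal M_Lt$. Since $|\hat\delta|=1$ and $\operatorname{mean}t=d/2$,

$$
\|U_{L,j}\delta\|^2/\|\delta\|^2=(2/d)\operatorname{mean}g .
$$

Each $\mathcal M_\ell$ preserves the nonnegative trigonometric polynomials of degree at most $2N$ in each variable. The Fourier coefficients of such a polynomial are bounded in modulus by its mean. Hence

$$
\max g\le(4N+1)^d\operatorname{mean}g .
$$

On the first axis, keep only the two preimages that lie on that axis, and use $4\cos^2(\eta/2)\sin^2(\eta/2)=\sin^2(\theta/2)$. Induction gives

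$$
g(\theta,0,\dots,0)\ge\gamma_{j+1}\cdots\gamma_L\,G(\theta),\qquad
G(\theta)=\sin^2(\theta/2)\,\mathcal L_a^{L-j}1(\theta).
$$

The polynomial $G\ge0$ has degree at most $2N+1$. By Bernstein's inequality,

$$
\tfrac12Z_{L-j}(a)=G''(0)\le(2N+1)^2\max G .
$$

Combining the last four displays proves the lemma. ∎

**Proof of Theorem 1(a).** Take a block of $n^d$ level-$\ell$ cells, with $n$ comparable to $2^\ell$, whose closure lies in the cube with coefficient $D_1$. The corresponding principal submatrix of $A_\ell$ is $D_1h_\ell^{-2}$ times the Kronecker sum of $d$ copies of $\operatorname{tridiag}(-1,2,-1)$. Hence

$$
\Lambda_\ell\ge\rho(A_\ell)\ge4dD_1h_\ell^{-2}\cos^2\frac{\pi}{2n+2}. \tag{3}
$$

It follows that $\omega_\ell:=4D_0/(h_\ell^2\Lambda_\ell)\le\omega+C4^{-\ell}$ for large $\ell$.

In the cube with coefficient $D_0$, the operator $S_\ell P$ has a mask of radius $N=m+1$, with symbol

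$$
\hat u_\ell(\theta)=(1-\omega_\ell t(\theta))^m\prod_{i=1}^d\frac{1+e^{-\mathrm i\theta_i}}2 .
$$

Fix a sufficiently large $j$. Lemma 7 applies with $a=a_{m,\omega}$ and $\gamma_\ell=\bigl(1-C4^{-\ell}/(1-\omega)\bigr)^{2m}$. The infinite product of these $\gamma_\ell$ is positive. Since $j$ is fixed, (2) and Lemma 6(ii) finish the proof. ∎

**Proof of Theorem 1(b).** Apply the argument for (3) to blocks with a fixed number $n^d$ of cells shrinking to $x_1$, and then let $n\to\infty$. This gives $\liminf h_\ell^2\Lambda_\ell\ge4dD_1$. So there is $\omega<1$ with $\omega_\ell\le\omega$ for large $\ell$.

Fix $n$ and put $j=L-n$. Let $\delta$ be the indicator of a level-$j$ cell whose closure contains $x_0$. The ratio $\|U_{L,j}\delta\|^2/\|\delta\|^2$ is a fixed continuous function of $(\omega_{j+1},\dots,\omega_L)\in[0,\omega]^n$ and of a fixed number of face coefficients. These coefficients tend to $D_0$ as $L\to\infty$. Uniform continuity and Lemma 7 show that the lower limit of the ratio is at least $cZ_n(a_{m,\omega})$, with $c>0$ independent of $n$.

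Since $I-S_j^2\ge A_j/\Lambda_j$ and $h_j^2\Lambda_j$ is bounded, we have for large $L$

$$
\langle(I-S_j^2)^{-1}\delta,\delta\rangle\le\Lambda_jh_j^d\le C\|\delta\|^2 .
$$

By (1),

$$
\|I-E_L\|\ge\|U_{L,j}(I-S_j^2)^{1/2}\|^2\ge\frac{\|U_{L,j}\delta\|^2}{C\|\delta\|^2}.
$$

Thus $\liminf_L\|I-E_L\|\ge(c/C)Z_n(a_{m,\omega})$ for every $n$. Let $n\to\infty$. ∎

**Proof of Theorems 1(c) and 3(a).** All the smoothers concerned are strict energy contractions. By (2) and Lemmas 6(i) and 7, it suffices to show that on the first axis $|\hat u_\ell|^2=\cos^2(\theta/2)a(\theta)$, where $a(0)=1$ and $a>0$ on $[0,\pi/2]\cup\{\pi\}$.

For Theorem 3(a), take $a(\theta)=p(\sin^2\frac\theta2)^{2m}$. For Jacobi with damping factor $\vartheta$, take $a=a_{m,2\vartheta/d}$.

For red–black Gauss–Seidel, let $\mathcal N$ be the average over the $2d$ neighbours. Let $v_B$ be $v$ restricted to the black cells and extended by zero. In the cube, $m$ sweeps, red first, send $v$ to $(I+\mathcal N)\mathcal N^{2m-1}v_B$. This map commutes with translations by $2\mathbb Z^d$, so $S_\ell P$ has a mask of radius $2m+1$. Moreover,

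$$
\widehat{v_B}(\theta)=\tfrac12\bigl(\hat v(\theta)\pm\hat v(\theta+(\pi,\dots,\pi))\bigr).
$$

For $v=P\delta_0$, the second term vanishes on the first axis. Thus

$$
a=\Bigl(\frac{1+\mu}2\,\mu^{2m-1}\Bigr)^2,\qquad \mu=1-\frac2d\sin^2\frac\theta2 .
$$

This is positive everywhere when $d\ge3$. ∎

## 5. The Poisson hierarchy

### 5.1 Exact Fourier description

Let $\Theta_\ell=\{k\pi2^{-\ell}:1\le k\le2^\ell\}^d$. For $\theta\in\Theta_\ell$, the grid function

$$
k\mapsto\prod_i\sin\bigl((k_i+\tfrac12)\theta_i\bigr),\qquad 0\le k_i<2^\ell,
$$

is an eigenvector of $A_\ell$ with eigenvalue $4h_\ell^{-2}t(\theta)$. Normalising in energy gives an orthonormal basis $(e_\theta)$ of $V_\ell$.

For $\theta\in\Theta_{\ell-1}$ and a *label* $\varepsilon\in\{0,1\}^d$, define the *child* $\theta^\varepsilon\in\Theta_\ell$ by

$$
\theta^\varepsilon_i=\theta_i/2\ \text{ if }\varepsilon_i=0,\qquad
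\theta^\varepsilon_i=\pi-\theta_i/2\ \text{ if }\varepsilon_i=1 .
$$

A frequency with a coordinate equal to $\pi$ has no parent. Every other frequency has exactly one. Different labels can give the same child when some $\theta_i=\pi$.

In one dimension, the $L^2$-normalised sine vectors satisfy

$$
P\varphi_\theta=\cos(\theta/4)\varphi_{\theta/2}+\sin(\theta/4)\varphi_{\pi-\theta/2}\quad(\theta<\pi),\qquad P\varphi_\pi=\varphi_{\pi/2}.
$$

This follows by averaging each fine sine vector over pairs of cells. Taking tensor products and normalising in energy gives

$$
Pe_\theta=\sum_\eta\Bigl(\sum_{\varepsilon:\,\theta^\varepsilon=\eta}w_\varepsilon\Bigr)^{1/2}e_\eta,\qquad
w_\varepsilon=w_\varepsilon(\theta)=\frac{4t(\theta^\varepsilon)}{t(\theta)}\prod_k\cos^2\frac{\theta_k^\varepsilon}2 . \tag{4}
$$

Put $\nu_i=\sin^2(\theta_i/2)/t(\theta)$, so that $\sum_i\nu_i=1$. The double-angle formula gives

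$$
w_\varepsilon=\sum_i\nu_i\prod_{k\ne i}\cos^2\frac{\theta^\varepsilon_k}2,
\qquad\text{and hence}\qquad 1-t(\theta/2)\le w_0\le1. \tag{5}
$$

More generally, consider a sequence of labels, with associated path $\theta=\theta^{(0)},\dots,\theta^{(n)}$. The ratios of $t$ in (4) telescope, and repeated use of the double-angle formula gives

$$
\prod_{\text{steps}}w=\sum_i\nu_i\prod_{r=1}^n\prod_{k\ne i}\cos^2\frac{\theta^{(r)}_k}2 . \tag{6}
$$

For each $i$, the cosine product in (5) or (6) is a probability distribution on the labels of the coordinates other than $i$. This is because the two choices at each step contribute $\cos^2$ and $\sin^2$ of the same angle.

### 5.2 Proof of Theorem 3(b) and (c)

Put $\psi(t)=|p(t)|^m/\sqrt{1-p(t)^{2m}}$ on $(0,d]$, and define

$$
q_-=\sup\{\psi(t)\psi(t'):\ 0<t\le t'\le d,\ |t'-1|\le t\},
$$

$$
q_+=q_-+\sup_{0<t\le d}\min(t,1)\,\psi(t)^2+\sup_{1/2\le t\le d}\psi(t)^2 .
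$$

**Step 1: the constants are $O(1/m)$.** For $m=1$, the hypotheses give $\psi(t)^2\le C/t$. In the definition of $q_-$ we have $t'\ge\frac12$. Since $p(1)=0$, it follows that $\psi(t')\le C|t'-1|\le Ct$. Thus $q_\pm$ are finite for $m=1$. The inequality $x^{-m}-1\ge m(x^{-1}-1)$ then gives

$$
q_\pm(m)\le q_\pm(1)/m. \tag{7}
$$

**Step 2: the inequalities in Lemma 5 hold.** The quadratic forms split orthogonally into parentless modes and blocks of children of a single $\theta$. A parentless mode has $P^*e_\eta=0$ and $t(\eta)\ge1$, so both inequalities hold for it.

Embed a block isometrically in $\mathbb R^{\{0,1\}^d}$ by spreading each $e_\eta$ equally over its labels. By (4), $Pe_\theta$ becomes the vector $u=(\sqrt{w_\varepsilon})_\varepsilon$. Let $\psi_\varepsilon=\psi(t(\theta^\varepsilon))$ and $\Psi=\operatorname{diag}(\psi_\varepsilon)$. We can write $y=\Psi z$ with $|z|^2=\Delta$. It therefore suffices to prove

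$$
-q_-I\le X\le q_+I,\qquad X=\Psi(I-uu^T)\Psi .
$$

Put $\phi_\varepsilon=\psi_\varepsilon^2/(\psi_\varepsilon^2+q_-)$. Suppose $\varepsilon$ and $\varepsilon'$ differ in one coordinate. Their $t$-values have the form $b+s$ and $b+1-s$, with $b\ge0$ and $0<s\le\frac12$. Hence $\psi_\varepsilon\psi_{\varepsilon'}\le q_-$, which is equivalent to $\phi_\varepsilon+\phi_{\varepsilon'}\le1$.

In the $i$-th term of (5), pair the labels along coordinate $i$. This gives $\sum_\varepsilon w_\varepsilon\phi_\varepsilon\le1$. By Cauchy–Schwarz,

$$
(u^T\Psi z)^2\le\Bigl(\sum_\varepsilon w_\varepsilon\phi_\varepsilon\Bigr)\sum_\varepsilon(\psi_\varepsilon^2+q_-)z_\varepsilon^2\le|\Psi z|^2+q_-|z|^2 .
$$

So $X+q_-I\ge0$.

The norm of a positive semidefinite $2\times2$ block matrix is at most the sum of the norms of its diagonal blocks. Apply this to $X+q_-I$, separating the label $0$ from the others. We obtain

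$$
\lambda_{\max}(X)\le q_-+(1-w_0)\psi_0^2+\max_{\varepsilon\ne0}\psi_\varepsilon^2\le q_+ .
$$

The last inequality uses (5) and $t(\theta^\varepsilon)\ge\frac12$ for $\varepsilon\ne0$. Lemma 5 and (7) now prove (b).

**Step 3: explicit constants.** Let $s,s'>0$ with $s+s'=1$. Then $(s^{-1}-1)(s'^{-1}-1)=1$ and $ss'\le\frac14$. By Cauchy–Schwarz,

$$
(s^{-2m}-1)(s'^{-2m}-1)=\sum_{k=0}^{2m-1}s^{-k}\sum_{k=0}^{2m-1}s'^{-k}\ge\Bigl(\sum_{k=0}^{2m-1}2^k\Bigr)^2=(4^m-1)^2. \tag{8}
$$

Let $d=1$ and $p(t)=1-t$. Then $w_0=w_1=1$, so $X$ has eigenvalues $\pm\psi_0\psi_1$. By (8), Lemma 5 applies with both constants equal to $1/(4^m-1)$. This gives $\rho(E_L)\le1/(4^m-2)$.

Now let $d\in\{2,3\}$ and $p(t)=(1-t)(1-t/d)$, and first take $m=1$. We have $|p(t)|\le|1-t|$ on $[0,d]$ and $|p|\le\frac13$ on $[1,d]$. Every pair in the definition of $q_-$ satisfies $|p(t)|+|p(t')|\le1$. Indeed, the sum is at most $(1-t)+t$ if $t\le1$, and at most $\frac23$ otherwise. By (8) and the monotonicity of $x/\sqrt{1-x^2}$, we get $q_-\le\frac13$.

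On $[\frac12,d]$ we have $|p|\le\frac5{12}$, so $\psi^2<\frac14$. On $(0,1)$ we have $p(t)^{-2}\ge e^{8t/3}\ge1+\frac83t$, so $t\psi^2\le\frac38$. Hence $q_+\le\frac13+\frac38+\frac14<1$.

For general $m$, (7) and Lemma 5 give

$$
-\frac1{3m-1}I\le E_L\le\frac1{m+1}I .
$$

This proves (c). ∎

### 5.3 Proof of Theorem 2

Put $s(\theta)=1-\omega\sin^2(\theta/2)$. The eigenvalue of $S_\ell^2$ at $\eta$ is $x(\eta)=(1-\omega t(\eta))^{2m}$ for $\ell\ge1$. On level $0$ we set $x=0$. Since $\omega\le1/d$,

$$
0\le x(\eta)\le s(\eta_i)^{2m}\qquad\text{for every }i. \tag{9}
$$

**Part (a).** Distinct frequencies on one level have disjoint sets of descendants. So the vectors $U_{L,j}e_\theta$ are mutually orthogonal. By (4), $\|U_{L,j}e_\theta\|^2$ is the sum of $\prod xw$ over all labelled paths of length $L-j$ from $\theta$. By (6), (9) and Lemma 6(ii), this is at most

$$
\sum_i\nu_i\,\mathcal L_{a_{m,\omega}}^{L-j}1(\theta_i)\le C\lambda^{L-j}.
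$$

Summing in (1) gives $\|I-E_L\|\le C'\lambda^L$. The lower bound follows from (2) and Lemmas 6(ii) and 7, with $j$ fixed and $\gamma_\ell=1$.

**Part (b), too few steps.** Use Lemma 7 with $Q=\Omega$, $N=m+1$, and the least $j$ such that $2^j\ge2m+5$. Then

$$
1-\|S_j\|^2\ge\omega\sin^2(\pi2^{-j-1})\ge cm^{-2}.
$$

By (2) and Lemma 6(ii),

$$
1+\rho(E_L)\ge c'm^{-d-4}(L-j)\beta^{2m},
$$

where $c'$ depends only on $d$ and $\omega$. If $m\le(1-\epsilon)m_*(L)$, then $L\beta^{2m}\ge L^\epsilon$ and $m=O(\ln L)$. The right side tends to infinity.

**Part (b), enough steps.** By (1), $I-E_L=\Phi\Phi^*$, where

$$
\Phi(z_0,\dots,z_L)=\sum_jU_{L,j}(I-S_j^2)^{1/2}z_j .
$$

In the sine bases, $\Phi$ has nonnegative entries. The square of the entry in row $\eta\in\Theta_L$ and column $(j,\theta)$ is

$$
(1-x(\theta))\sum_{\text{labelled paths }\theta\to\eta}\ \prod_{\text{steps}}xw .
$$

Define $\Phi_0$ by keeping in this sum only the path all of whose labels are $0$. Call the other paths *jumping*. Put $\Phi_1=\Phi-\Phi_0$. Since $(\sqrt{b+b'}-\sqrt b)^2\le b'$, each squared entry of $\Phi_1$ is at most the contribution of the jumping paths.

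*Step 1: $\Phi_0\Phi_0^*$ is close to $I$.* Each column of $\Phi_0$ has at most one nonzero entry, so $I-\Phi_0\Phi_0^*$ is diagonal. Its entries $\zeta_L(\eta)$ satisfy

$$
\zeta_0=0,\qquad \zeta_\ell(\eta)=x(\eta)\bigl(1-w+w\,\zeta_{\ell-1}(2\eta)\bigr).
$$

Here $w=w_0(2\eta)$ if $\eta\in(0,\pi/2]^d$. Otherwise $w=0$ and the last term is omitted. In both cases $0\le w\le1$ and $1-w\le2t(\eta)$. Since $x(\eta)(1+2m\omega t(\eta))\le1$, induction gives $0\le\zeta_\ell\le1/(m\omega)$. In particular $\|\Phi_0\|\le1$, and

$$
\rho(E_L)\le\frac1{m\omega}+2\|\Phi_1\|+\|\Phi_1\|^2. \tag{10}
$$

*Step 2: reduction to one dimension.* Fix $\gamma\in(0,1)$. Put $\mu=(1-\gamma)m$ and $\tau=(1-\omega/2)^{2\mu}$.

For a row $\eta$, let $x_j$ be the value of $x$ at its level-$j$ ancestor, where that exists. The inequality $1-x\le(1-x^\gamma)/\gamma$ gives the telescoping bound

$$
\sum_j(1-x_j)\prod_{i>j}x_i^\gamma\le1/\gamma .
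$$

Apply Cauchy–Schwarz in each row with these weights, and sum over the rows. This gives

$$
\|\Phi_1\|^2\le\frac1\gamma\max_{j,\theta}\sum_{\substack{\text{jumping paths from }\theta\\ \text{of length }L-j}}\ \prod_{\text{steps}}x^{1-\gamma}w .
$$

Now weight the one-dimensional paths of Section 3 by $s^{2\mu}$. Let $J$ be the supremum, over starting points and lengths $n\le L$, of the total weight of the paths with at least one jump. Clearly $J\le2^L$.

Insert (6) in the last display and consider the term with index $i$. By (9), the paths that jump in coordinate $i$ contribute at most $J$. The remaining jumping paths have fixed labels in coordinate $i$ and visit a point with $t\ge\frac12$. They contribute at most $\tau$. Hence

$$
\|\Phi_1\|^2\le(J+\tau)/\gamma. \tag{11}
$$

*Step 3: the bound on $J$.* For $k\ge1$ put

$$
\beta_k=\prod_{i=0}^{k-1}s\bigl(2^{-i}(1-2^{-k})\pi\bigr).
$$

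Since $|\ln s(\theta)|\le C\theta^2$, we have $\beta_k\to\beta$. Classify the jumping paths of length $n$ by the step $r$ of their first jump.

Suppose $k\le r\le n-k+1$. The jump lands at a point at least $(1-2^{-k})\pi$. Each later step sends a point $\theta$ to a point at least $\theta/2$, and $s$ is decreasing. So steps $r,\dots,r+k-1$ have weight at most $\beta_k^{2\mu}$, for each of fewer than $2^k$ choices. The remaining steps have total weight at most $1+J$.

There are at most $2k$ other values of $r$. Each contributes at most $\tau(1+J)$, because a jump lands in $[\pi/2,\pi]$. Thus

$$
J\le\bigl(2k\tau+2^kL\beta_k^{2\mu}\bigr)(1+J).
$$

Fix $\gamma$ small and $k$ large so that $(1+\epsilon)(1-\gamma)\ln(1/\beta_k)>\ln(1/\beta)$. If $m\ge(1+\epsilon)m_*(L)$, the first factor on the right tends to $0$. So $J\to0$, and (10) and (11) give $\rho(E_L)\to0$. ∎

## 6. Proof of Theorem 4

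By (G3), $H=I-PP^*$ is self-adjoint and $H^2=I$. This reflection structure is emphasised in [W].

**Convergence for $\alpha>\frac12$.** We first show that the axioms bound the condition number of $A_\ell$. Let $v$ be a unit eigenvector of $\hat A=\hat A_\ell$ for its least eigenvalue $\sigma^2\le1$. Put $u_\pm=v\pm\sigma Hv$. Then

$$
\|u_\pm\|\le2,\qquad\|\hat A^{1/2}u_\pm\|\le2\sigma,\qquad
\langle Hu_+,u_+\rangle-\langle Hu_-,u_-\rangle=4\sigma .
$$

So (A2)$_\alpha$ gives $4\sigma\le8M\sigma^{2\alpha}$, that is, $\sigma^{-1}\le B:=(2M)^{1/(2\alpha-1)}$.

Insert $\|u\|^2\le B^2\langle\hat Au,u\rangle$ into (A2)$_\alpha$. For all $u$,

$$
|\langle Hu,u\rangle|\le MB^{2-2\alpha}\langle\hat Au,u\rangle=\tfrac12B\langle\hat Au,u\rangle .
$$

For $0\le\xi\le1$ we have $2m\xi(1-\xi)^{2m}\le1-(1-\xi)^{2m}$. Hence, for any $v$ and $y=S_\ell v$,

$$
\langle\hat Ay,y\rangle\le\frac{C_R}{2m}\bigl(\|v\|^2-\|y\|^2\bigr).
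$$

If $m\ge C_RB$, Lemma 5 applies with $q_\pm=\frac14$. This gives $\rho(E_L)\le\frac13$.

**Counterexamples.** Fix $0<\sigma<1$. Take $V_\ell=\mathbb R^{\ell+1}$, $A_\ell=\operatorname{diag}(\sigma^2,1,\dots,1)$, $r=\frac12$ and $\Lambda_\ell=C_R$. Let $e_0,\dots,e_\ell$ be the coordinate vectors, normalised in energy. Define $P:V_{\ell-1}\to V_\ell$ by

$$
Pe_0=\sqrt{1+\sigma}\,e_0+\sqrt{1-\sigma}\,e_\ell,\qquad Pe_i=\sqrt2\,e_i\quad(0<i<\ell).
$$

Then (G3) and (R) hold.

Let $v=v_0e_0+v'$ be a unit vector, with $v'\perp e_0$. Put $T=\langle\hat Av,v\rangle=\sigma^2v_0^2+\|v'\|^2$, so that $T\ge\sigma^2$. Then

$$
\langle Hv,v\rangle=-\sigma v_0^2-2\sqrt{1-\sigma^2}\,v_0v_\ell+\sigma v_\ell^2-\sum_{0<i<\ell}v_i^2 .
$$

Hence $|\langle Hv,v\rangle|\le\sigma+3\|v'\|\le4\sqrt T$. Also $|\langle Hv,v\rangle|\le1$. There are two cases:

- If $\alpha\le\frac12$, then $|\langle Hv,v\rangle|\le(4\sqrt T)^{2\alpha}$. So (A2)$_\alpha$ holds with $C_{A2}=4$ for every $\sigma$.
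- If $\alpha>\frac12$, then $4\sqrt T\le4\sigma^{1-2\alpha}T^\alpha$. So (A2)$_\alpha$ holds with $M=4\sigma^{1-2\alpha}$.

Apply (2) with $j=0$, and keep only the $e_0$-component of $U_{L,0}e_0$. This gives

$$
1+\rho(E_L)\ge\bigl[(1+\sigma)(1-\sigma^2/C_R)^{2m}\bigr]^L .
$$

If $m\le C_R/(4\sigma)$, Bernoulli's inequality shows that the bracket is at least $(1+\sigma)(1-\sigma/2)>1$. The cycle then diverges geometrically.

For $\alpha\le\frac12$, the parameter $\sigma$ can be arbitrarily small at fixed constants, which proves (a). For $\alpha>\frac12$, the choice $\sigma=(M/4)^{-1/(2\alpha-1)}$ proves the lower bound in (b). ∎

## 7. Remarks

1. **One hierarchy defeats every $m$.** Wong's hierarchy with $\kappa=3$ satisfies (G3) and (A2)$_{1/2}$ [W]. By Theorem 1(a), it diverges for every $m$, already with $C_R=1$.

2. **Preconditioning.** All our divergence proofs bound $\|I-E_L\|$ from below. Since $\dim V_L>\dim V_{L-1}$, some $v\ne0$ has $P^*S_L^*v=0$, so $\lambda_{\min}(I-E_L)\le1$. The same growth therefore holds for the condition number of the system preconditioned by the V-cycle.

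3. **A case not decided here.** We do not settle Gauss–Seidel smoothing in two dimensions. For the red–black ordering, the function $a$ in Section 4 vanishes at $\pi$ when $d=2$, so the divergence argument does not apply.

## References

[BEPS] J. H. Bramble, R. E. Ewing, J. E. Pasciak and J. Shen, The analysis of multigrid algorithms for cell centered finite difference methods, *Adv. Comput. Math.* 5 (1996), 15–29.

[CDRT] M. Charina, M. Donatelli, L. Romani and V. Turati, Multigrid methods: grid transfer operators and subdivision schemes, arXiv:1608.03524.

[DGTZ] H.-Y. Duan, S.-Q. Gao, R. C. E. Tan and S. Zhang, A generalized BPX multigrid framework covering nonnested V-cycle methods, *Math. Comp.* 76 (2007), 137–152; erratum, 2251.

[JJL] R.-Q. Jia, Q. Jiang and S. L. Lee, Convergence of cascade algorithms in Sobolev spaces and integrals of wavelets, *Numer. Math.* 91 (2002), 453–473.

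[K] D. Y. Kwak, V-cycle multigrid for cell-centered finite differences, *SIAM J. Sci. Comput.* 21 (1999), 552–564.

[M] S. F. McCormick, Multigrid methods for variational problems: general theory for the V-cycle, *SIAM J. Numer. Anal.* 22 (1985), 634–643.

[SWW] Salgado, Wise and Wong, *Multigrid Methods: Axiomatic Convergence Theory for Linear and Weakly Nonlinear Problems*, De Gruyter, 2026. Cited as quoted in [W].

[W] M. H. Wong, The symmetric V-cycle can diverge under the multigrid axioms for cell-centred discretisations, arXiv:2607.23391 (2026).
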